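\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\CIc}{C^\infty_{\rm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
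\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the fractal Weyl bound]
{A short proof of the fractal Weyl bound for open quantum maps and convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
\label{s:int}

This paper gives a short proof of a theorem of Nonnenmacher, Sj\"ostrand and Zworski \cite{NSZ}, which bounds the number of scattering resonances of several convex obstacles in terms of the dimension of the set of trapped rays. The proof works in every dimension and loses nothing in the exponent. It also gives the abstract version of the theorem, for hyperbolic quantum monodromy operators.

Let $\cO_1,\dots,\cO_J\subset\RR^n$, $n,J\geq2$, be bounded open sets with smooth boundaries, and let $\cO$ be their union. We assume that they are strictly convex, in the sense that the second fundamental forms are positive definite, and that Ikawa's condition holds:
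\begin{equation}
\label{e:Ik}
\overline\cO_i\cap\text{convex hull}\,(\overline\cO_j\cup\overline\cO_k)=\emptyset
\qquad\text{whenever } i\notin\{j,k\}.
\end{equation}
The trapped set $K\subset(\RR^n\setminus\cO)\times{\mathbb S}^{n-1}$ is the union of the billiard trajectories which are bounded in both directions of time.

The Dirichlet resolvent $R(\lambda)=(-\Delta-\lambda^2)^{-1}$ on $\RR^n\setminus\cO$, seen as a map $L^2_{\rm comp}\to L^2_{\rm loc}$, continues meromorphically from $\Im\lambda>0$. Its poles are the resonances, and the multiplicity $m_R(\lambda)$ is the rank of the residue. For even $n$ we work, as usual, on the sheet $-\pi/2<\arg\lambda<3\pi/2$.

For a compact set $X$, let $\cN(X,\eps)$ be the least number of balls of radius $\eps$ which cover it. The box dimension of $X$ is
\[
\dim X=\limsup_{\eps\to0}\frac{\log\cN(X,\eps)}{\log(1/\eps)},
\]
and $X$ has \emph{pure dimension} if $\cN(X,\eps)=O(\eps^{-\dim X})$. These definitions are equivalent to the ones based on volumes of $\eps$-neighbourhoods.

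\begin{thm}[{\cite[Theorem 1]{NSZ}}]
\label{t:1}
For each $\alpha>0$ there is a constant $C$ such that, for large $r$,
\begin{equation}
\label{e:t1}
\sum_{\substack{\Im\lambda>-\alpha\\ r\leq|\lambda|\leq r+1}}m_R(\lambda)
\leq C\,r^{-1/2}\,\cN(K,r^{-1/2}).
\end{equation}
Thus, if $\dim K=2\mu+1$, the sum is $O(r^{\mu+\delta})$ for every $\delta>0$, and it is $O(r^\mu)$ if $K$ has pure dimension. When $n=2$ the set $K$ always has pure dimension, and $2\mu+1$ is its Hausdorff dimension.
\end{thm}

Bounds of this kind originate in the work of Sj\"ostrand \cite{Sj}. In windows of the size considered here they were obtained for Schottky quotients by Guillop\'e, Lin and Zworski \cite{GLZ}, for semiclassical operators by Sj\"ostrand and Zworski \cite{SZ}, and for asymptotically hyperbolic manifolds by Datchev and Dyatlov \cite{DD}. Later work has concentrated on improving the exponent in narrow strips; see \cite{Dy,DJ,Cu} for hyperbolic manifolds and open baker's maps. Vacossin \cite{Va} obtained such an improvement for planar obstacles. He avoids the critical symbol class of \cite{NSZ} at the price of an arbitrarily small loss in the exponent, and starts from the reduction to the boundary made in that paper. We know of no earlier proof of the full Theorem~\ref{t:1} besides the original one.

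That proof passes to an operator $M(z)$ on $\partial\cO$ which quantizes the billiard map $F$, and conjugates it by the exponential of a quantized escape function. With $h=1/r$, the escape function varies on the scale $\sqrt h$. This calls for a symbol calculus with two parameters, an Egorov theorem for that calculus, and the Bony--Chemin theorem on exponentials. The function itself is made by smoothing the distances to the incoming and outgoing tails, averaging them along orbits, and gluing the result to a second escape function far from the trapped set. Grushin problems and a rank estimate for a spectral projector lead to the count. We keep the overall strategy, but replace all of these tools by three elementary steps.

\medskip
\noindent
1) We expand $M(z)$ in windowed Fourier series. It becomes a finite matrix, indexed by a lattice of mesh $\sqrt h$ in phase space and concentrated near the graph of $F$. The weight is then a diagonal matrix, so it need not be smooth, and Schur's test takes the place of the symbol calculus. The rank estimate is a count of lattice points.

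\medskip
\noindent
2) Since Lipschitz regularity suffices, the weight can be defined by a formula. Let $\varphi_+(\rho)$ be the least cost of a pseudo-orbit arriving at $\rho$, where a jump made $k$ steps earlier costs $\theta^k$ times its length. Define $\varphi_-$ in the same way from pseudo-orbits leaving $\rho$. The weight
\begin{equation}
\label{e:w}
w=\Big(\frac{\eps+\varphi_+}{\eps+\varphi_-}\Big)^t,\qquad \eps=L\sqrt h,
\end{equation}
is by construction non-increasing along orbits, both near the trapped set and far from it.

\medskip
\noindent
3) The glancing rays are removed by multiplying the boundary operator by two explicit invertible factors.

\medskip

Several ideas are borrowed. The quotient form of \eqref{e:w} comes from \cite{SZ,NSZ}, where $L^{-2}$ is the second small parameter. The observation that \eqref{e:Ik} makes glancing rays negligible in the square of the boundary operator is from \cite[\S6.3]{NSZ}, and the final use of Jensen's formula follows that paper too. The description of Fourier integral operators by wave packets goes back to C\'ordoba and Fefferman \cite{CF}; see \cite{CNR} for a discrete version. Faure and Tsujii \cite{FT} used a wave packet transform with non-smooth weights to prove a fractal Weyl bound for Ruelle resonances, and theirs is the closest precedent for the first step. Minimizing over pseudo-orbits is a known way to build Lipschitz Lyapunov functions and sub-actions \cite{FP,STY}, and Lemma~\ref{l:sh} is a variant of the weighted shadowing estimates of \cite{Pi,STY}.

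No result of \cite{NSZ} is used. We rely on textbook semiclassical analysis \cite{Zw}, \cite[Appendix E]{DZ}, and on four classical facts which are stated where they are needed: the shadowing lemma, the hyperbolicity of dispersing billiards, the structure of the Poisson operator of a \emph{single} convex obstacle, and, for the last sentence of Theorem~\ref{t:1}, the regularity of hyperbolic sets on surfaces. The original proof depends on the same facts.

In \S\ref{s:maps} we define the class of operators to be studied, and in \S\ref{s:pre} we estimate their matrices. The functions $\varphi_\pm$ are constructed in \S\ref{s:esc}. The abstract bound, Theorem~\ref{t:2}, is proved in \S\ref{s:count} and applied to obstacles in \S\ref{s:obs}.

\section{Hyperbolic open maps and their quantization}
\label{s:maps}

Let $Y$ be a compact manifold of dimension $d$, possibly disconnected, with a smooth positive density. Fix a Riemannian metric on $T^*Y$, and let $\dist$ be the minimum of $1$ and the Riemannian distance.

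An \emph{open map} is a symplectomorphism $F:U\to F(U)$ between open subsets of $T^*Y$. Its trapped set is
\[
\cT=\{\rho\in U: F^k(\rho)\text{ is defined for all }k\in\ZZ\}.
\]
We assume that $\cT$ is nonempty, compact and \emph{hyperbolic}. The last word means that there are a continuous $dF$-invariant splitting $T_\rho(T^*Y)=E^+_\rho\oplus E^-_\rho$, $\rho\in\cT$, and constants $C$ and $0<\kappa<1$, such that
\begin{equation}
\label{e:hyp}
\|dF^{\pm k}v\|\leq C\kappa^k\|v\|,\qquad v\in E^\mp_\rho,\quad k\geq0.
\end{equation}
We fix a number $\theta\in(\kappa,1)$ for the rest of the paper.

Let $I(F)$ be the class of operators whose kernels are finite sums of integrals
\begin{equation}
\label{e:fio}
h^{-\frac{d+k}2}\int_{\RR^k}e^{i\Phi(x,y,\sigma)/h}a(x,y,\sigma;h)\,d\sigma,
\qquad |\partial^\beta a|\leq C_\beta h^{-|\beta|/2}.
\end{equation}
Here $\Phi$ is a real smooth function on an open subset of $Y\times Y\times\RR^k$, and $a$ is supported in a fixed compact part of that subset. On the critical set $\{\partial_\sigma\Phi=0\}$ we require that $d(\partial_\sigma\Phi)$ have rank $k$ and that $(x,\partial_x\Phi)=F(y,-\partial_y\Phi)$. Only the case $k=0$, with no integral, is needed for Theorem~\ref{t:1}.

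\begin{defn}
\label{d:mon}
Let $\Omega\subset\CC$ be a bounded simply connected domain and let $z_0\in\Omega$. A \emph{monodromy operator} is a family $M(z)=M(z,h)$ of operators on $L^2(Y)$, holomorphic in $z\in\Omega$, such that for small $h$
\begin{equation}
\label{e:mon}
M(z)=M_0(z)+O_{L^2\to L^2}(h^{N_0}),\qquad
\|M(z)\|\leq C_0,\qquad \|M(z_0)\|\leq\tfrac12 .
\end{equation}
Here $M_0(z)\in I(F)$, $N_0>0$ and $C_0\geq1$. The phases, supports and constants are independent of $z$.
\end{defn}

If $(I-M(z))^{-1}$ is meromorphic with poles of finite rank, we set
\[
m_M(z)=\frac1{2\pi i}\tr\oint_z(I-M(\zeta))^{-1}\partial_\zeta(I-M(\zeta))\,d\zeta,
\]
where the integral is over a small circle around $z$.

\medskip
\noindent
{\bf Remark.} The operators of \cite[Definition 2.1]{NSZ}, truncated or not, are of this type once their coordinate patches are placed in a torus. They satisfy $\|M(z)\|\leq Ce^{c\Re z}$ with $c>0$, so one takes for $\Omega$ a long rectangle and for $z_0$ a point far to the left.

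\section{Preliminaries}
\label{s:pre}

\subsection{A frame of wave packets}

We use the standard construction of \cite{DGM}. Cover $Y$ by finitely many charts in which the density is $dx$, and choose real cutoffs $\psi_j$ supported in these charts with $\sum\psi_j^2=1$. Choose a real $g\in\CIc((-\pi,\pi)^d)$ with $\sum_{m\in\ZZ^d}g(x-m)^2=1$. For $\gamma=(j,x_\gamma,\xi_\gamma)$ with $(x_\gamma,\xi_\gamma)\in\sqrt h\,\ZZ^{2d}$ define, in the $j$th chart,
\[
e_\gamma(x)=(2\pi\sqrt h)^{-d/2}\,\psi_j(x)\,
g\Big(\frac{x-x_\gamma}{\sqrt h}\Big)e^{ix\cdot\xi_\gamma/h}.
\]
We discard the indices for which $e_\gamma=0$. For small $h$ each remaining index defines a point $\rho_\gamma=(x_\gamma,\xi_\gamma)\in T^*Y$. Parseval's identity on cubes of side $2\pi\sqrt h$ gives
\begin{equation}
\label{e:frame}
\sum_\gamma|\la u,e_\gamma\ra|^2=\|u\|^2,\qquad\text{and hence}\qquad
u=\sum_\gamma\la u,e_\gamma\ra e_\gamma .
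\end{equation}

Given $M_0\in I(F)$, fix a compact set $Z\subset U$ whose interior contains $\cT$ and all the points $(y,-\partial_y\Phi)$ which come from critical points in the compact sets supporting the amplitudes. Put
\[
\Gamma=\{\gamma:\rho_\gamma\in Z\},\qquad
B:L^2(Y)\to\ell^2(\Gamma),\quad Bu=(\la u,e_\gamma\ra)_{\gamma\in\Gamma}.
\]
The set $\Gamma$ is finite, and $\|B\|\leq1$. For $\gamma,\gamma'\in\Gamma$ let
\[
D_{\gamma'\gamma}=h^{-1/2}\dist(\rho_{\gamma'},F(\rho_\gamma)).
\]
A ball of radius $s\sqrt h$, $s\geq1$, contains $\rho_\gamma$ for $O(s^{2d})$ indices $\gamma\in\Gamma$. The same is true of the points $F(\rho_\gamma)$, because $F$ is bi-Lipschitz on $Z$. Consequently
\begin{equation}
\label{e:schur}
\sup_{\gamma}\sum_{\gamma'}(1+D_{\gamma'\gamma})^{-2d-1}
+\sup_{\gamma'}\sum_{\gamma}(1+D_{\gamma'\gamma})^{-2d-1}\leq C .
\end{equation}

\subsection{Fourier integral operators as matrices}

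\begin{prop}
\label{p:mat}
If $M_0\in I(F)$, then $M_0(I-B^*B)=O_{L^2\to L^2}(h^\infty)$, and for every $N$
\begin{equation}
\label{e:mat}
|\la M_0e_\gamma,e_{\gamma'}\ra|\leq C_N(1+D_{\gamma'\gamma})^{-N},
\qquad\gamma,\gamma'\in\Gamma .
\end{equation}
\end{prop}

\begin{proof}
It is enough to consider one integral \eqref{e:fio}. If $\gamma\notin\Gamma$, then by the choice of $Z$ the gradient of $\Phi+y\cdot\xi_\gamma$ in $(y,\sigma)$ has length at least $c(1+|\xi_\gamma|)$ on the support of $a(x,y,\sigma)e_\gamma(y)$. Each integration by parts gains a factor $\sqrt h/(1+|\xi_\gamma|)$. Hence $\sum_{\gamma\notin\Gamma}\|M_0e_\gamma\|=O(h^\infty)$, and the first claim follows from \eqref{e:frame}.

The integral defining $\la M_0e_\gamma,e_{\gamma'}\ra$ has the phase
\[
\Psi(x,y,\sigma)=\Phi(x,y,\sigma)-x\cdot\xi_{\gamma'}+y\cdot\xi_\gamma .
\]
Suppose first that $k=0$. Put $\zeta=(x_{\gamma'},x_\gamma)$ and substitute $(x,y)=\zeta+\sqrt h\,v$. The powers of $h$ in front of the integral cancel, $v$ ranges over a fixed compact set, and
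\[
h^{-1}\Psi(\zeta+\sqrt h\,v)=h^{-1}\Psi(\zeta)+h^{-1/2}d\Psi(\zeta)\cdot v+O_{C^\infty}(1).
\]
So the integral is the Fourier transform, at $-h^{-1/2}d\Psi(\zeta)$, of a function in a bounded subset of $\CIc$. Its modulus is therefore at most
\begin{equation}
\label{e:piece}
C_N\big(1+h^{-1/2}|d\Psi(\zeta)|\big)^{-N}.
\end{equation}
The pair $(\rho_{\gamma'},\rho_\gamma)$ lies within $C|d\Psi(\zeta)|$ of the point of the graph of $F$ parametrized by $\zeta$. As $F$ is Lipschitz on compact sets,
\begin{equation}
\label{e:low}
D_{\gamma'\gamma}\leq Ch^{-1/2}|d\Psi(\zeta)|,
\end{equation}
which proves \eqref{e:mat}.

Now let $k>0$. Errors $O(h^\infty)$ are harmless, since $D_{\gamma'\gamma}\leq h^{-1/2}$. After integrating by parts in $\sigma$ and using a partition of unity, we may thus assume that $a$ is supported close to one critical point. There the rank condition has two consequences: the distance to the critical set is $O(|\partial_\sigma\Phi|)$, and
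\[
|d\Phi(x,y,\sigma)-d\Phi(x,y,\sigma')|\geq c|\sigma-\sigma'|.
\]
Split the integral by a partition of unity in $\sigma$ on the scale $\sqrt h$, with centres $\sigma_0\in\sqrt h\,\ZZ^k$. The same rescaling bounds each piece by \eqref{e:piece}, now with $\zeta=(x_{\gamma'},x_\gamma,\sigma_0)$. By the first consequence \eqref{e:low} still holds. By the second, the vectors $h^{-1/2}d\Psi(\zeta)\in\RR^{2d+k}$ belonging to different $\sigma_0$ are $c$-separated. The sum of the pieces is therefore $O((1+D_{\gamma'\gamma})^{2d+k+1-N})$ for all large $N$.
\end{proof}

\subsection{The rank of a residue}

\begin{lem}
\label{l:res}
Let $G(z)$ be a holomorphic square matrix whose determinant vanishes to finite order $m$ at $z_1$. If $P_1(z)$ and $P_2(z)$ are holomorphic families of operators, then the residue of $P_1G^{-1}P_2$ at $z_1$ has rank at most $m$.
\end{lem}

\begin{proof}
By the Smith normal form, $G$ is equal near $z_1$ to $\diag((z-z_1)^{m_i})$ up to invertible holomorphic factors, and $\sum m_i=m$. Thus $P_1G^{-1}P_2=\sum_i(z-z_1)^{-m_i}u_i(z)\otimes l_i(z)$, with holomorphic vectors $u_i$ and linear forms $l_i$. The range of the residue is contained in the span of the derivatives $u_i^{(j)}(z_1)$, $0\leq j<m_i$.
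\end{proof}

\section{Construction of Lipschitz escape functions}
\label{s:esc}

In this section $Z\subset U$ is any compact neighbourhood of $\cT$. The \emph{jumps} of a sequence $(p_k)$ of points of $Z$ are the numbers
\[
\delta_k=\dist(p_k,F(p_{k-1})).
\]

\subsection{Pseudo-orbits and the trapped set}

We recall the shadowing lemma \cite[Theorem 18.1.2]{KH}. For each $\beta>0$ there is $\eta>0$ such that any sequence $(p_k)_{k\in\ZZ}$ in $\cT$ with all jumps at most $\eta$ stays within distance $\beta$ of a complete orbit $(F^k(p))_{k\in\ZZ}$. By the definition of $\cT$ we then have $p\in\cT$.

The next lemma is the only place where the proof of Theorem~\ref{t:2} uses hyperbolicity.

\begin{lem}
\label{l:sh}
There is a constant $C$ such that every sequence $(p_k)_{k\in\ZZ}$ in $Z$ satisfies
\[
\dist(p_0,\cT)\leq C\sup_k\theta^{|k|}\delta_k .
\]
\end{lem}

\begin{proof}
For $v=v^++v^-\in E^+_\rho\oplus E^-_\rho$ put
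\[
|v|=\sup_{k\geq0}\kappa^{-k}\max\big(\|dF^{-k}v^+\|,\|dF^kv^-\|\big).
\]
By \eqref{e:hyp} this norm is uniformly equivalent to the Riemannian one. It satisfies $|v|=\max(|v^+|,|v^-|)$ and $|dF^{\pm1}v^\mp|\leq\kappa|v^\mp|$.

Let $\beta>0$ be small. We claim that there are $\eta>0$ and $m_0$ with the following property: if $m\geq0$ and $\delta_k\leq\eta$ for $|k|\leq m+m_0$, then for some $p\in\cT$
\begin{equation}
\label{e:close}
p_k=\exp_{F^k(p)}v_k,\qquad|v_k|\leq\beta,\qquad|k|\leq m .
\end{equation}
Indeed, if $\eta$ is small and $m_0$ is large, the points $p_k$, $|k|\leq m$, are as close to $\cT$ as we wish. Otherwise we could shift the indices and pass to a limit in the compact space $Z^{\ZZ}$, obtaining a complete orbit through a point outside $\cT$. Replace these $p_k$ by nearest points of $\cT$, and continue the resulting finite sequence in both directions by exact orbits. The shadowing lemma then gives \eqref{e:close}.

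When \eqref{e:close} holds, Taylor's formula shows that
\[
v_k=dF\,v_{k-1}+O(\beta|v_{k-1}|+\delta_k),\qquad -m<k\leq m .
\]
Take the $E^-$ component of this equation at $k$, and its $E^+$ component at $k+1$. For $|k|<m$ this yields
\begin{equation}
\label{e:three}
|v_k|\leq(\kappa+C_1\beta)\max_{|j-k|\leq1}|v_j|+C_1(\delta_k+\delta_{k+1}),
\end{equation}
with $C_1$ independent of $\beta$. Fix $\beta$ so that $\kappa+C_1\beta<\theta$. This also fixes $\eta$ and $m_0$.

Let $s=\sup_k\theta^{|k|}\delta_k$. The lemma is clear if $s=0$ or $s>\eta\theta^{m_0}$. In the remaining case let $m\geq0$ be the largest integer with $s\leq\eta\theta^{m+m_0}$. Then \eqref{e:close} holds and $\theta^m\leq Cs$. Consider
\[
b=\max_{|k|\leq m}\theta^{|k|}|v_k| .
\]
If the maximum is attained at $|k|=m$, then $b\leq\beta\theta^m\leq Cs$. If not, \eqref{e:three} gives $\theta b\leq(\kappa+C_1\beta)b+2C_1s$, and again $b\leq Cs$. Since $\dist(p_0,\cT)\leq C|v_0|\leq Cb$, the lemma follows.
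\end{proof}

\subsection{The escape functions}

\begin{prop}
\label{p:esc}
There are bounded $1$-Lipschitz functions $\varphi_\pm\geq0$ on $T^*Y$ such that, for all $\rho\in Z$,
\begin{gather}
\label{e:mono}
\varphi_+(F(\rho))\leq\theta\,\varphi_+(\rho),\qquad
\varphi_-(F(\rho))\geq\theta^{-1}\varphi_-(\rho),\\
\label{e:coer}
\dist(\rho,\cT)\leq C\big(\varphi_+(\rho)+\varphi_-(\rho)\big).
\end{gather}
\end{prop}

\begin{proof}
Taking infima over sequences in $Z$, define
\begin{align*}
\varphi_+(\rho)&=\inf_{(p_k)_{k\leq-1}}
\Big(\dist(\rho,F(p_{-1}))+\sum_{k\leq-1}\theta^{|k|}\delta_k\Big),\\
\varphi_-(\rho)&=\inf_{(p_k)_{k\geq0}}
\Big(\dist(\rho,p_0)+\sum_{k\geq1}\theta^{k}\delta_k\Big).
\end{align*}
We call the expressions in parentheses \emph{costs}. Each cost is a $1$-Lipschitz function of $\rho$ with values in $[0,(1-\theta)^{-1}]$, and so are $\varphi_\pm$.

Let $\rho\in Z$. The cost of $(\dots,p_{-2},p_{-1},\rho)$ for the point $F(\rho)$ is $\theta$ times the cost of $(\dots,p_{-2},p_{-1})$ for $\rho$. Likewise, the cost of $(\rho,p_0,p_1,\dots)$ for $\rho$ is $\theta$ times the cost of $(p_0,p_1,\dots)$ for $F(\rho)$. This proves \eqref{e:mono}.

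To obtain \eqref{e:coer}, take one sequence of each kind, let $s$ be the sum of their costs for $\rho$, and join them into a sequence indexed by $\ZZ$. We have $\delta_0\leq\dist(\rho,p_0)+\dist(\rho,F(p_{-1}))$, so $\theta^{|k|}\delta_k\leq s$ for every $k$. By Lemma~\ref{l:sh},
\[
\dist(\rho,\cT)\leq\dist(\rho,p_0)+Cs\leq(1+C)s .\qedhere
\]
\end{proof}

\section{Counting the poles}
\label{s:count}

Let $M(z)$ be a monodromy operator, and let $Z$, $\Gamma$ and $B$ be associated to $M_0(z)$ as in \S\ref{s:pre}. They do not depend on $z$. Fix an integer $t\geq1$ with
\begin{equation}
\label{e:t}
C_0\Big(\frac{1+\theta}2\Big)^t\leq\frac18 .
\end{equation}
All estimates below are uniform for $z\in\Omega$ and small $h$.

\subsection{Reduction to a finite matrix}

By Proposition~\ref{p:mat}, the operator $\cE=M(I-B^*B)$ is $O(h^{N_0})$. So we can define the holomorphic families
\[
P=(I-\cE)^{-1}MB^*,\qquad A=BP:\ell^2(\Gamma)\to\ell^2(\Gamma).
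\]
Since $M=\cE+MB^*B$, we have $I-M=(I-\cE)(I-PB)$. Wherever $I-A$ is invertible it follows that
\begin{equation}
\label{e:inv}
(I-M)^{-1}=\big(I+P(I-A)^{-1}B\big)(I-\cE)^{-1}.
\end{equation}
Multiplicities add under products \cite[Appendix C]{DZ}, the factor $I-\cE$ is invertible, and $\det(I-PB)=\det(I-A)$. Hence, provided that this determinant does not vanish identically,
\begin{equation}
\label{e:mult}
m_M(z)=\text{the order of vanishing of }\det(I-A)\text{ at }z .
\end{equation}

\subsection{Conjugation by the weight}

\begin{lem}
\label{l:conj}
Suppose that $N_0>t$. Then there is an invertible diagonal matrix $W$, independent of $z$, such that $WA(z)W^{-1}=S(z)+\Lambda(z)$, where $S$ and $\Lambda$ are holomorphic and
\[
\|S(z)\|\leq\tfrac14,\qquad\|\Lambda(z)\|\leq\|M(z)\|,\qquad
\rank\Lambda(z)\leq C\,\cN(\cT,\sqrt h).
\]
\end{lem}

\begin{proof}
Define $w$ by \eqref{e:w}, with the functions $\varphi_\pm$ of Proposition~\ref{p:esc} and a constant $L\geq1$ to be chosen. Put
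\[
W=\diag(w(\rho_\gamma)),\qquad q=\diag(q_\gamma),\qquad
q_\gamma=\frac{w(F(\rho_\gamma))}{w(\rho_\gamma)} .
\]
Let $\Gamma_0$ be the set of $\gamma\in\Gamma$ for which both $\varphi_+(\rho_\gamma)$ and $\varphi_-(\rho_\gamma)$ are less than $\eps$. By \eqref{e:mono},
\[
q_\gamma^{1/t}\leq\frac{\eps+\theta\varphi_+(\rho_\gamma)}{\eps+\varphi_+(\rho_\gamma)}
\cdot\frac{\eps+\varphi_-(\rho_\gamma)}{\eps+\theta^{-1}\varphi_-(\rho_\gamma)} .
\]
Neither factor exceeds $1$. The first is at most $(1+\theta)/2$ if $\varphi_+(\rho_\gamma)\geq\eps$, and the second is at most $2\theta/(1+\theta)\leq(1+\theta)/2$ if $\varphi_-(\rho_\gamma)\geq\eps$. In view of \eqref{e:t},
\begin{equation}
\label{e:q}
q_\gamma\leq1\quad\text{for all }\gamma,\qquad
q_\gamma\leq\frac1{8C_0}\quad\text{for }\gamma\notin\Gamma_0 .
\end{equation}

Let $A_0=BM_0B^*$. The entries of $WA_0W^{-1}-A_0q$ are
\[
\la M_0e_\gamma,e_{\gamma'}\ra\,q_\gamma
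\Big(\frac{w(\rho_{\gamma'})}{w(F(\rho_\gamma))}-1\Big).
\]
Because $\varphi_\pm$ are $1$-Lipschitz, the quotient in this formula and its reciprocal are both at most $(1+D_{\gamma'\gamma}/L)^{2t}$. By convexity,
\[
\Big|\frac{w(\rho_{\gamma'})}{w(F(\rho_\gamma))}-1\Big|
\leq\Big(1+\frac{D_{\gamma'\gamma}}L\Big)^{2t}-1
\leq\frac{(1+D_{\gamma'\gamma})^{2t}}L .
\]
Now use \eqref{e:mat} with $N=2t+2d+1$. Schur's test and \eqref{e:schur} give
\[
\|WA_0W^{-1}-A_0q\|\leq C_2/L,
\]
with $C_2$ independent of $L$. We fix $L\geq16C_2$.

The matrices $A$, $A_0$ and $BMB^*$ differ by $O(h^{N_0})$. Since $\varphi_\pm$ are bounded, $\|W\|\,\|W^{-1}\|=O(\eps^{-2t})=O(h^{-t})$. Therefore, for small $h$,
\[
\|WAW^{-1}-BMB^*q\|\leq\tfrac1{16}+O(h^{N_0-t})\leq\tfrac18 .
\]
Set $\Lambda=BMB^*q\,{\bf 1}_{\Gamma_0}$ and $S=WAW^{-1}-\Lambda$. The two norm bounds follow from \eqref{e:q}.

Finally, $\rank\Lambda\leq\#\Gamma_0$. By \eqref{e:coer} the points $\rho_\gamma$, $\gamma\in\Gamma_0$, lie within $CL\sqrt h$ of $\cT$. They are thus covered by $\cN(\cT,\sqrt h)$ balls of radius $(CL+1)\sqrt h$, and each ball accounts for a bounded number of indices.
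\end{proof}

\subsection{The upper bound}

We can now prove the counterpart of \cite[Theorem 4]{NSZ}. As in that paper, the exponent $N_0$ has to be large enough.

\begin{thm}
\label{t:2}
Let $M(z)$ be a monodromy operator with $N_0>t$, where $t$ satisfies \eqref{e:t}. For small $h$, $(I-M(z))^{-1}$ is meromorphic in $\Omega$ with poles of finite rank, and for each compact set $\Omega'\subset\Omega$
\[
\sum_{z\in\Omega'}m_M(z)\leq C\,\cN(\cT,\sqrt h).
\]
If $\dim\cT=2\mu$, the right hand side is $O(h^{-\mu-\delta})$ for all $\delta>0$, and it is $O(h^{-\mu})$ when $\cT$ has pure dimension.
\end{thm}

\begin{proof}
By Lemma~\ref{l:conj},
\[
\det(I-A)=\det(I-S)\,f,\qquad f=\det\big(I-(I-S)^{-1}\Lambda\big),
\]
and $\det(I-S)$ has no zeros. The matrix $(I-S)^{-1}\Lambda$ has at most $N=C\cN(\cT,\sqrt h)$ nonzero eigenvalues. Its norm is at most $4C_0/3$ throughout $\Omega$, and at most $2/3$ at $z_0$. Hence
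\[
|f(z)|\leq(3C_0)^N,\qquad|f(z_0)|\geq3^{-N}.
\]
In particular $f\not\equiv0$, so \eqref{e:inv} and \eqref{e:mult} apply. Map $\Omega$ conformally onto the unit disc, with $z_0$ going to $0$. The image of $\Omega'$ lies in a disc $\{|\zeta|\leq e^{-c}\}$ with $c>0$. By Jensen's formula, $f$ has at most $c^{-1}N\log(9C_0)$ zeros in $\Omega'$.
\end{proof}

\section{Application to several convex obstacles}
\label{s:obs}

From now on $Y=\partial\cO$ and $d=n-1$. We denote by $\nu$ the unit normal pointing out of $\cO$, and use the Euclidean metric to identify vectors with covectors.

\subsection{The billiard map}

A point $(y,\eta)\in T^*Y$ with $|\eta|\leq1$ has the outgoing direction
\[
\omega(y,\eta)=\eta+(1-|\eta|^2)^{1/2}\nu(y).
\]
For $x$ and $y$ on different obstacles put
\[
b(x,y)=\big((x,\partial_x|x-y|),\,(y,-\partial_y|x-y|)\big)\in T^*Y\times T^*Y .
\]
The two covectors are the tangential parts of $(x-y)/|x-y|$. All the outgoing rays which reach another obstacle are recorded by the compact relation
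\[
\cB=\{b(x,y):(x-y)\cdot\nu(y)\geq0\}.
\]
It includes tangent rays, and also the points where a ray comes out on the far side of the second obstacle. Let $\cA$ and $\cD$ be its projections to the first and second factors, that is, the sets of arrivals and departures.

The billiard map $F$ is defined by
\begin{equation}
\label{e:F}
\text{graph}\,F=\{b(x,y):(x-y)\cdot\nu(y)>0>(x-y)\cdot\nu(x)\}\subset\cB .
\end{equation}
By \eqref{e:Ik} no line meets three obstacles, so $F$ is single valued and injective. By transversality it is a diffeomorphism between open sets. It is symplectic, with generating function $|x-y|$.

\begin{lem}
\label{l:chi}
There is a function $\chi\in\CIc(\{|\eta|<1\})$, equal to $1$ near $\cA\cap\cD$, such that
\[
\cB\cap(\supp\chi\times\supp\chi)\subset{\rm graph}\,F .
\]
\end{lem}

\begin{proof}
Let $\cS\subset\cA$ be the compact set of first components of those $b(x,y)\in\cB$ for which $(x-y)\cdot\nu(x)\geq0$. It contains every point of $\cA$ whose covector has length one. The outgoing direction at a point of $\cS$ is $(x-y)/|x-y|$ itself. If this point belonged to $\cD$, the line from $y\in\partial\cO_j$ to $x\in\partial\cO_i$ would continue to some $\partial\cO_k$, $k\neq i$, contrary to \eqref{e:Ik}.

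The compact set $\cA\cap\cD$ is therefore contained in the open set $\{|\eta|<1\}\setminus\cS$. Any cutoff supported in the latter set and equal to $1$ near the former has the required properties.
\end{proof}

A complete orbit of the relation $\cB$ stays in $\cA\cap\cD$, so by the lemma it is an orbit of $F$. Since $\cB$ is compact, the trapped set $\cT$ of $F$ is compact. It is nonempty, as the shortest segment between two obstacles gives a periodic orbit. It is a classical consequence of strict convexity that $\cT$ is hyperbolic in the sense of \eqref{e:hyp}; see \cite[Appendix]{CP}, and \cite[\S5]{Dy2} for $n=2$. We are thus in the setting of \S\ref{s:maps}.

By \eqref{e:Ik} trapped trajectories have no tangencies. If $\rho\in\cT$ lies over $y$ and $F(\rho)$ lies over $x$, the formula $(\rho,s)\mapsto(y+s(x-y),\omega(\rho))$ therefore defines a bijection
\begin{equation}
\label{e:susp}
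\cT\times[0,1]\longrightarrow K .
\end{equation}
It is the restriction of a local diffeomorphism to a compact set, hence bi-Lipschitz. It follows that
\begin{equation}
\label{e:cover}
\cN(\cT,\eps)\leq C\eps\,\cN(K,\eps).
\end{equation}

\subsection{The Poisson operator of one obstacle}

For $\Im\lambda>0$ let $H_j(\lambda)v$ be the $L^2$ solution of $(-\Delta-\lambda^2)u=0$ outside the single obstacle $\cO_j$, with $u=v$ on $\partial\cO_j$. We need the following known properties of the meromorphic continuation of $H_j$. Recall that an operator is \emph{tempered} if it is bounded by a power of $1/h$. It is \emph{compactly microlocalized} if composing it on either side with $\Op_h(\chi_0)$, for a suitable $\chi_0\in\CIc$, changes its kernel by $O_{C^\infty}(h^\infty)$.

\begin{prop}[\cite{Vai,Ge,StVo}]
\label{p:one}
Let $\lambda=h^{-1}+z$. For small $h$ the following statements hold, uniformly for $z$ in any fixed disc.
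\begin{enumerate}
\item[(a)] $H_j(\lambda):H^{3/2}(\partial\cO_j)\to H^2_{\rm loc}(\RR^n\setminus\cO_j)$ is holomorphic and tempered.
\item[(b)] If $\psi\in\CIc(\RR^n\setminus\overline\cO_j)$, then $\psi H_j(\lambda)$ is compactly microlocalized, and its semiclassical wave front relation is contained in
\[
\big\{\big((y+s\omega,\omega),(y,\eta)\big):|\eta|\leq1,\ \omega=\omega(y,\eta),\ s>0\big\}.
\]
\item[(c)] If $\chi\in\CIc(\{|\eta|<1\})$, then $h\partial_\nu H_j(\lambda)\Op_h(\chi)$ is a compactly microlocalized pseudodifferential operator on $\partial\cO_j$, with principal symbol $i(1-|\eta|^2)^{1/2}\chi$.
\end{enumerate}
\end{prop}

Part (a) is the non-trapping resolvent estimate, valid in all dimensions; see \cite{Vai} or \cite[\S4.6]{DZ}. Part (b) is the semiclassical form of the Melrose--Taylor theorem on diffraction, and (c) is geometrical optics away from glancing. For both see \cite[Propositions A.II.3, A.II.9 and Theorem A.II.12]{Ge} and \cite[Appendix]{StVo}. The parametrices constructed there do not depend on the parity of $n$, and by (a) they agree with $H_j(\lambda)$ up to $O(h^\infty)$.

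\subsection{Removing the glancing rays}

Following \cite{Ge,NSZ}, put $H(\lambda)v=\sum_jH_j(\lambda)v_j$ for a function $v=(v_j)$ on $Y$, and define $\cM(z)$ by
\begin{equation}
\label{e:cM}
(H(\lambda)v)|_Y=(I-\cM(z))v,\qquad\lambda=h^{-1}+z .
\end{equation}
Thus $\cM_{jj}=0$, and $\cM_{ij}v_j=-(H_jv_j)|_{\partial\cO_i}$ for $i\neq j$. Restriction to a hypersurface acts on compact wave front sets by taking tangential parts. So by (a) and (b), $\cM(z):L^2(Y)\to C^\infty(Y)$ is holomorphic, tempered and compactly microlocalized, and its wave front relation lies in $\cB$.

\begin{prop}
\label{p:red}
Let $\tau$ be large enough, and let $\Omega$ be any disc centred at $z_0=i\tau$. For small $h$ there are holomorphic families $V_1(z)$, $V_2(z)$ of invertible operators on $L^2(Y)$ such that
\begin{equation}
\label{e:red}
V_1(I-\cM)V_2=I-M,
\end{equation}
where $M(z)$ satisfies Definition~\ref{d:mon} for the billiard map, with every $N_0$.
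\end{prop}

\begin{proof}
Let $Q=\Op_h(\chi)$, with $\chi$ from Lemma~\ref{l:chi}, and set
\[
V_1=I+Q\cM(I-Q),\qquad V_2=I+(I-Q)\cM .
\]
The wave front set of $I-Q$ does not meet $\cA\cap\cD$. Composition of wave front relations therefore gives
\[
\cM(I-Q)\cM=O(h^\infty),\qquad\cM(I-Q)Q\cM=O(h^\infty).
\]
It follows that $(V_i-I)^2=O(h^\infty)$, so that $V_1$ and $V_2$ are invertible. It also follows that
\begin{align*}
(I-\cM)V_2&=I-Q\cM+O(h^\infty),\\
V_1(I-Q\cM)&=I-Q\cM Q+O(h^\infty).
\end{align*}
Since $V_1$ is tempered, the operator defined by \eqref{e:red} is $M=Q\cM Q+O(h^\infty)$.

To find its kernel, let $R_0(\lambda;x,y)$ be the kernel of the free outgoing resolvent. For $x\in\partial\cO_i$, $i\neq j$, Green's formula reads
\[
H_jQv(x)=\int_{\partial\cO_j}\Big(\partial_{\nu(y)}R_0(\lambda;x,y)\,Qv(y)
-R_0(\lambda;x,y)\,\partial_\nu H_jQv(y)\Big)\,dy .
\]
By the asymptotics of Hankel functions, both $\partial_{\nu(y)}R_0$ and $h^{-1}R_0$ have on $\partial\cO_i\times\partial\cO_j$ the form
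\begin{equation}
\label{e:ker}
h^{-d/2}\,e^{i|x-y|/h}\,e^{iz|x-y|}\big(a_0(x,y)+O_{C^\infty}(h)\big),
\end{equation}
with $a_0$ smooth and independent of $z$ and $h$. By stationary phase, this form is preserved when we compose on either side with a compactly microlocalized pseudodifferential operator whose principal symbol does not depend on $z$. Part (c) of Proposition~\ref{p:one} now shows that the kernel of $Q\cM Q$ has the form \eqref{e:ker}.

By Lemma~\ref{l:chi}, the wave front relation of $Q\cM Q$ lies in a fixed compact subset of the graph of $F$. With an error $O(h^\infty)$ we may therefore multiply its kernel by a fixed cutoff supported in the open set of pairs $(x,y)$ appearing in \eqref{e:F}. The result is an operator $M_0(z)\in I(F)$, with $k=0$ and $\Phi=|x-y|$.

By the standard $L^2$ estimate for Fourier integral operators associated to canonical graphs, $\|M_0(z)\|$ is bounded by a fixed $C^N$ norm of the amplitude. Hence $M(z)$ is uniformly bounded on $\Omega$, and for $\tau\geq1$
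\[
\|M(i\tau)\|\leq C\tau^Ne^{-\ell\tau}+O_\tau(h).
\]
Here $\ell>0$ is the least distance between two obstacles, and $C$, $N$ do not depend on $\tau$. Taking $\tau$ large and then $h$ small gives $\|M(z_0)\|\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
There are no resonances with $\Im\lambda>0$, and the resonances are symmetric under $\lambda\mapsto-\bar\lambda$. With $h=1/r$, it is thus enough to count the resonances $\lambda=h^{-1}+z$ with $z\in\Omega'=\{|z|\leq\alpha+2\}$. Apply Proposition~\ref{p:red} with a disc $\Omega\supset\Omega'$. By Theorem~\ref{t:2},
\[
(I-\cM)^{-1}=V_2(I-M)^{-1}V_1
\]
is meromorphic in $\Omega$.

Let $\gamma_Y$ denote restriction to $Y$. Then
\begin{align*}
R(\lambda)&=R_0-H(I-\cM)^{-1}\gamma_YR_0\\
&=(R_0-H\gamma_YR_0)-H\cM V_2\,(I-M)^{-1}\,V_1\gamma_YR_0 .
\end{align*}
Indeed, for $\Im\lambda>0$ the first expression produces an $L^2$ solution of the inhomogeneous equation, and by \eqref{e:cM} this solution vanishes on $Y$. The identity extends to $\Omega$ by analytic continuation.

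In the second expression everything except $(I-M)^{-1}$ is holomorphic. Inserting \eqref{e:inv}, we see that $R(\lambda)$ is the sum of a holomorphic family and of a product $P_1(I-A)^{-1}P_2$ with $P_1$, $P_2$ holomorphic. Lemma~\ref{l:res} and \eqref{e:mult} give
\[
m_R(h^{-1}+z)\leq m_M(z).
\]
The bound \eqref{e:t1} now follows from Theorem~\ref{t:2} and \eqref{e:cover}.

It remains to recall why the dimension is pure when $n=2$. If $J=2$, then $\cT$ is a single periodic orbit and there is nothing to prove. If $J\geq3$, then $F|_\cT$ is conjugate to the shift on sequences of obstacles with distinct consecutive terms \cite{Mo}, so $\cT$ is a totally disconnected basic set of a smooth surface map. Such a set is locally bi-Lipschitz to a product of two dynamically defined Cantor sets, of dimensions independent of the point \cite[Chapter 4]{PT}. Each of these Cantor sets is Ahlfors regular \cite[Chapter 5]{Fa}: for some $s$, it carries a measure which gives mass comparable to $\eps^s$ to every small ball of radius $\eps$ centred on the set. By \eqref{e:susp}, $K$ is Ahlfors regular as well. A compact Ahlfors regular set of exponent $s$ has Hausdorff dimension $s$ and covering numbers comparable to $\eps^{-s}$. This completes the proof.
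\end{proof}

\end{document}
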